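\documentclass{amsart}
\usepackage{amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\mc}{\mathcal}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\emb}{\operatorname{Emb}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\hull}[1]{\langle#1\rangle}

\begin{document}

\title[Finite length via locally finite subclasses]{Finite length of permutation modules via locally finite subclasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A structure has the finite length property if the permutation modules on its finite powers have finite composition length.
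Yang, Boja\'nczyk and Klin proved this property for free amalgamation classes in languages of arity at most two.
We prove it, over every field, for free amalgamation classes of arbitrary arity, for the generic partial order, and for the generic meet-tree and $C$-relations.
The main step shows that being a locally finite subclass, the hypothesis behind the partite construction, implies finite length when hulls are unary, and determines the length exactly.
Trees fail this hypothesis.
Following an idea of Lee, we expand them by levels and predecessors, and then remove the levels.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\F$ be a field and $M$ a countable structure.
The vector space $\F[M^d]$ with basis $M^d$ is a module over $\aut(M)$.
Its \emph{length} is the supremum of the numbers $n$ for which there are submodules $W_0\subsetneq\dots\subsetneq W_n$.
We say that $M$ has the \emph{finite length property} over $\F$ if $\F[M^d]$ has finite length for every $d$.

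Chain conditions for these modules were studied by Camina and Evans \cite{CE91}, and the pure set was analysed by Gray \cite{Gra97}.
Boja\'nczyk, Klin and Moerman \cite{BKM21} proved the finite length property for the pure set and for $(\Q,<)$.
They also showed that it fails for the countable vector space over the two-element field.
That example is not homogeneous in a finite relational language, and the central question is whether all structures that are have the property; see \cite{Eva26}.

The strongest results known to us are due to Yang, Boja\'nczyk and Klin \cite{YBK26}.
In characteristic zero they treat structures that are approximated by finite substructures with few orbits.
Over arbitrary fields they treat free amalgamation classes, possibly with a generic order, in finite languages of arity at most two.
This leaves open free amalgamation in higher arity, for instance the generic tetrahedron-free $3$-uniform hypergraph.
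It also leaves open the two basic examples without free amalgamation, namely partial orders and trees.
We settle these three cases.

Our starting point is Lee's proof of the Ramsey property of trees \cite{Lee26}.
Trees do not form a locally finite subclass in the sense of Hubi\v cka and Ne\v set\v ril \cite{HN19}.
Lee observed that they do after adding level predicates and a predecessor function, which makes hulls unary, and that the expansion can be forgotten afterwards.
We carry out this plan with finite length in place of the Ramsey property.
For that we first need a locally finite subclass theorem for modules.

\subsection*{Main results and method}

Roughly, a class is \emph{admissible} if it is an ordered, locally finite, strong amalgamation class with unary hulls (Definition \ref{def:adm}).

\begin{theorem}\label{thm:intro1}
Let $M$ be the Fra\"iss\'e limit of an admissible class and $A$ a finite substructure of $M$.
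Over every field $\F$, the length of $\F[\emb(A,M)]$ equals the number of substructures of $A$, the empty one included.
In particular, $M$ has the finite length property.
\end{theorem}

\begin{theorem}\label{thm:intro2}
The Fra\"iss\'e limit of each of the following classes has the finite length property over every field.
\begin{enumerate}
\item Any free amalgamation class in a finite relational language, with or without arbitrary linear orders.
\item Finite partial orders, with or without linear extensions.
\item Finite metric spaces with distances in $\{1,\dots,\delta\}$.
\item Finite meet-trees, finite $C$-relations, and finite binary branching $C$-relations, with or without convex orders.
\end{enumerate}
\end{theorem}

Call a vector a \emph{cycle} if all its projections to proper substructures vanish.
We show that every nonzero submodule contains every cycle.
The Ramsey property lets us replace a vertex by a twin of one fixed type, and by induction this does not change a cycle modulo the submodule.
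We stack many levels of such twins and collapse the last level to a single tuple, where the cycle becomes zero.
Every small piece of the resulting partial structure misses a level, and therefore maps to $M$.
Local finiteness then maps the whole structure to $M$.

For trees we add levels and predecessors.
The modules then split into tensor factors, to which the first part applies.
One factor records the levels and is handled by the case of $(\Q,<)$, which plays the part of Ramsey's theorem in \cite[Proposition 5.7]{Lee26}.

\subsection*{Algebraic and computational context}

Finite length is the finiteness condition behind the equivalence algorithm for weighted register automata in \cite{BKM21}.
The filtration by projections and the alternating sums in Lemma \ref{lem:twin}, known as \emph{cogs}, come from \cite{BKM21,YBK26}.
The Ramsey property was first applied to these modules, to our knowledge, by Evans \cite{Eva26}, who used it to decide membership in submodules.
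Lemma \ref{lem:subdiv} is a variant of the standard chromatic subdivision \cite{HS99}.
Our stack of levels is a higher-dimensional version of the generalized Mycielski cone; see \cite{Tar01}.

\subsection*{Organization of the paper}

Section \ref{sec:pre} recalls locally finite subclasses, and Section \ref{sec:transfer} shows how to forget an expansion.
Section \ref{sec:cycles} contains three lemmas on cycles and twins.
Section \ref{sec:main} proves Theorem \ref{thm:intro1} and Theorem \ref{thm:intro2}(1)--(3).
Section \ref{sec:trees} treats trees, and Section \ref{sec:disc} discusses what remains open.

\section{Preliminaries}\label{sec:pre}

\subsection{Set-valued structures}

We follow the conventions of \cite{HK26,Lee26}.
Languages have relation and function symbols but no constants, and the value of a function is a possibly empty set of vertices.
A set is \emph{closed} if it is the universe of a substructure, and $\hull X$ is the least closed set containing $X$.

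A structure is \emph{irreducible} if it is not a free amalgam of two proper substructures.
Linearly ordered structures are irreducible.
A \emph{homomorphism} $f$ preserves relations and satisfies $f(F(\bar x))\subseteq F(f(\bar x))$ for each function symbol $F$.
It is a \emph{homomorphism-embedding} if it restricts to an embedding on each irreducible substructure.
Its target is then called a \emph{completion} of its source.

\subsection{Locally finite subclasses}

Fix a language containing $<$.
Let $\mc R$ be the class of all its finite structures that are linearly ordered by $<$.

\begin{definition}[{\cite[Definition 6.14]{HK26}}]\label{def:LFS}
A class $\mc K\subseteq\mc R$ is \emph{locally finite} if for all $B\in\mc K$ and $C_0\in\mc R$ there is $n$ with the following property.
A finite structure $P$ has a completion in $\mc K$ whenever
\begin{enumerate}
\item $C_0$ is a completion of $P$,
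\item each irreducible substructure of $P$ lies in a copy of $B$ in $P$, and
\item each substructure of $P$ with at most $n$ vertices has a completion in $\mc K$.
\end{enumerate}
\end{definition}

\begin{fact}[{\cite{HN19}; \cite[Theorems 6.5 and 6.15]{HK26}}]\label{fact:HN}
A hereditary locally finite class $\mc K\subseteq\mc R$ with amalgamation is Ramsey.
That is, for $A,B\in\mc K$ and $r\ge2$ there is $C\in\mc K$ such that each $r$-coloring of $\emb(A,C)$ is constant on $\beta\circ\emb(A,B)$ for some $\beta\in\emb(B,C)$.
\end{fact}

We use a slightly more convenient form of the definition.

\begin{lemma}\label{lem:LFS}
Let $\mc K$ be a locally finite Fra\"iss\'e class, $B\in\mc K$ and $C_0\in\mc R$.
There is $n$ such that a finite $P$ has a completion in $\mc K$ whenever
\begin{enumerate}
\item $C_0$ is a completion of $P$,
\item each irreducible substructure of $P$ embeds into $B$, and
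\item each substructure of $P$ generated by at most $n$ vertices has a completion in $\mc K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Form $C_0^+\in\mc R$ by freely attaching to $C_0$ a copy of $B$ along every embedding of a substructure of $C_0$ into $B$, and extending the order linearly.
Let $n_0$ be given by Definition \ref{def:LFS} for $B$ and $C_0^+$, and put $n=n_0|B|$.

Given $P$, form $P^+$ by freely attaching a copy of $B$ over each irreducible substructure of $P$.
Then $C_0^+$ is a completion of $P^+$, and each irreducible substructure of $P^+$ lies in a copy of $B$.
Let $Z$ be a substructure of $P^+$ with at most $n_0$ vertices.
The set $Z\cap P$, together with the bases of the attached copies that meet $Z\setminus P$, has at most $n$ vertices.
So its hull in $P$ has a completion in $\mc K$.
The bases are embedded in this completion, and amalgamating copies of $B$ over them gives a completion of $Z$.
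Hence $P^+$, and with it $P$, has a completion in $\mc K$.
\end{proof}

\begin{definition}\label{def:adm}
A class $\mc K\subseteq\mc R$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] it is a Fra\"iss\'e class with strong amalgamation;
\item[(A2)] for each $d$, it has finitely many $d$-generated members up to isomorphism;
\item[(A3)] in its members, $\hull X=\bigcup_{x\in X}\hull x$, and $\hull x=\hull y$ implies $x=y$;
\item[(A4)] it is locally finite.
\end{enumerate}
\end{definition}

Condition (A3) is automatic in relational languages.
It describes the hulls produced by the predecessor function of \cite{Lee26}.

\section{Transfer of finite length}\label{sec:transfer}

\begin{lemma}\label{lem:transfer}
Let $N$ be the Fra\"iss\'e limit of a class of finite structures.
Let $N'$ have the same age, and let $H\le\aut(N')$.
Then the length of $\F[N^d]$ over $\aut(N)$ is at most the length of $\F[(N')^d]$ over $H$.
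\end{lemma}

\begin{proof}
Let $W\subseteq\F[N^d]$ be a submodule.
For $v\in\F[(N')^d]$, choose an embedding $e$ into $N$ of a finite substructure containing all entries of the support of $v$.
By homogeneity, whether $e(v)\in W$ does not depend on these choices.
The vectors with $e(v)\in W$ form an $H$-submodule $W'$.
Every finite substructure of $N$ embeds into $N'$, so $W\mapsto W'$ preserves strict inclusions.
\end{proof}

\section{Cycles and twins}\label{sec:cycles}

In this section and the next, $M$ is the limit of an admissible class $\mc K$, and $G=\aut(M)$.
Closed sets are finite, and $G_D$ is the pointwise stabilizer of $D$.
For closed $A$ we write $V_A=\F[\emb(A,M)]$.
Since $M$ is ordered, an embedding is determined by its image.

\begin{definition}
Let $\partial_i$ be the linear map that deletes the $i$th coordinate of a $k$-tuple.
A linear combination of $k$-tuples is a \emph{cycle} if it is killed by $\partial_1,\dots,\partial_k$.
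For a set $\Omega$ of $k$-tuples, $K(\Omega)$ is the space of cycles in $\F[\Omega]$.
If $\ell$ is a combination of $(k-1)$-tuples, then $y\otimes_i\ell$ is obtained by inserting $y$ in position $i$.

Let $D$ be closed.
An element $y\notin D$ is \emph{simple over $D$} if $D\cup\{y\}$ is closed.
A \emph{simple orbit over $D$} is a $G_D$-orbit of tuples of distinct simple elements.
\end{definition}

By (A3), $D\cup Y$ is closed for each finite set $Y$ of simple elements.
We identify the orbit of a tuple $\bar x$ with the set of embeddings of $D\cup\bar x$ that fix $D$.

Let $B$ be closed, and let $x_1,\dots,x_k\in B$ be such that none lies in the hull of another.
A \emph{twinning} of $\bar x$ over $B$ is a sequence $h_1,\dots,h_k\in G$ chosen as follows.
Put $B_1=B$ and $B_{j+1}=B_j\cup h_j(B_j)$.
Then $h_j$ fixes each $b\in B_j$ with $x_j\notin\hull b$, and sends all other elements of $B_j$ outside $B_j$.
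The elements to be fixed form a closed set, so each step is possible by strong amalgamation.
We write $x_j'=h_jx_j$ and $\Delta=(1-h_k)\cdots(1-h_1)$.

\begin{lemma}\label{lem:twin}
\begin{enumerate}
\item If $\alpha$ is an embedding whose image lies in $B$ and misses some $x_j$, then $\Delta\alpha=0$.
\item If the $x_j$ are simple over a closed set $D\subseteq B$, then $h_j$ fixes $D$, all $x_i$ with $i\ne j$, and all $x_i'$ with $i<j$.
Hence $\Delta\bar x=(x_1-x_1')\otimes\dots\otimes(x_k-x_k')$, which is a nonzero cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $h_i$ either fixes an element of $B_i$ or sends it outside $B_i$.
So every term of $(1-h_{j-1})\cdots(1-h_1)\alpha$ has as its image a closed subset of $B_j$ missing $x_j$.
Such a term is fixed by $h_j$, which gives (1).
For (2), none of the listed elements has $x_j$ in its hull.
\end{proof}

\begin{lemma}\label{lem:ramsey}
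Let $\Omega$ be a simple orbit of $k$-tuples over $D$, let $Y$ be a finite set of simple elements, and let $r\ge2$.
There is a finite set $Y^*$ of simple elements with the following property.
For every $r$-coloring of $\Omega\cap(Y^*)^k$ there is $g\in G_D$ such that $gY\subseteq Y^*$ and $\Omega\cap(gY)^k$ is monochromatic.
\end{lemma}

\begin{proof}
Take $\bar x\in\Omega$, and put $A=D\cup\bar x$ and $B=D\cup Y$.
Let $C\subseteq M$ be given by Fact \ref{fact:HN}.
For each embedding $d\colon D\to C$ choose $g_d\in G$ with $g_d\circ d=\id_D$.
Let $Y^*$ consist of the elements of $\bigcup_dg_d(C)$ that are simple over $D$.

Given a coloring, give $\alpha\in\emb(A,C)$ the color of $g_d\alpha(\bar x)$, where $d=\alpha|_D$.
Let $\beta\in\emb(B,C)$ be monochromatic, and let $d=\beta|_D$.
Any automorphism $g$ extending $g_d\circ\beta$ works.
\end{proof}

The next lemma replaces a cycle by one whose support is governed by a graph.

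\begin{lemma}\label{lem:subdiv}
Let $k\ge1$, and let $z\in\F[Y^k]$ be a nonzero cycle.
There are a finite $k$-partite graph $\Gamma$ with parts $U_1,\dots,U_k$, a map $\varphi\colon\Gamma\to Y$, and a cycle $\zeta\in\F[U_1\times\dots\times U_k]$ such that
\begin{enumerate}
\item every clique lies in a $k$-clique, and $\varphi$ sends every $k$-clique to a tuple in the support of $z$;
\item $\zeta$ is supported on $k$-cliques, and $\varphi(\zeta)=z$.
\end{enumerate}
\end{lemma}

\begin{proof}
View tuples as functions on $\{1,\dots,k\}$.
Let $U_i$ consist of the pairs $(\sigma,i)$, where $\sigma$ is a restriction of a tuple in the support of $z$ and is defined at $i$.
Put $\varphi(\sigma,i)=\sigma(i)$.
Join $(\sigma,i)$ and $(\tau,j)$ if $i\ne j$ and one of $\sigma,\tau$ extends the other.
In a clique, all the $\sigma$ are restrictions of a single tuple $a$ in the support.
The vertices $(a,j)$ fill the missing parts, which gives (1).

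For an ordered partition $\pi=(I_1,\dots,I_m)$ of $\{1,\dots,k\}$ into nonempty blocks, let $F(a,\pi)$ be the $k$-clique whose $i$th vertex is $(a|_{I_1\cup\dots\cup I_s},i)$ for $i\in I_s$.
Put
\[
\zeta=\sum_a\sum_\pi(-1)^{k-m}z(a)F(a,\pi).
\]
Fix $i$.
Pair each partition in which $\{i\}$ is a block other than the last with the partition obtained by merging $\{i\}$ into the next block.
Paired partitions have opposite signs, and their cliques differ only in position $i$.
In the unpaired partitions $\{i\}$ is the last block, so $\partial_iF(a,\pi)$ depends only on $\pi$ and $\partial_ia$.
Hence $\partial_iz=0$ gives $\partial_i\zeta=0$.
The same pairing shows, by induction on $k$, that $\sum_\pi(-1)^{k-m}=1$.
Thus $\varphi(\zeta)=z$.
\end{proof}

\section{Proof by the locally finite subclass method}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\Omega$ be a simple orbit over a closed set $D$.
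Then every nonzero $G_D$-submodule $W$ of $\F[\Omega]$ contains $K(\Omega)$.
\end{theorem}

\begin{proof}
We use induction on the length $k$ of the tuples, for all $D$ at once.
For $k=0$ the module is one-dimensional.
Let $k\ge1$.
After permuting coordinates, the tuples of $\Omega$ are increasing.

Write $a[y']$ for the tuple $a$ with its $i$th entry replaced by $y'$, the index $i$ being understood.
An \emph{$i$-twin type} is a $G_D$-orbit $q$ of tuples $(a,y')$ with $a\in\Omega$, $a[y']\in\Omega$ and $y'\ne a_i$.
By (A2) there are finitely many.
A vector $(y-y')\otimes_i\ell$ is \emph{of type $q$} if $(y\otimes_i\tau,y')\in q$ for all $\tau$ in the support of $\ell$.
Call $q$ \emph{good} if $W$ contains a nonzero vector of type $q$.

\begin{claim}\label{cl:move}
If $q$ is good, $\ell$ is a cycle, and $(y-y')\otimes_i\ell$ is of type $q$, then this vector lies in $W$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:move}]
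We may assume $\ell\ne0$.
Let $D'=D\cup\{y,y'\}$.
The set $\Omega'=\{\tau:(y\otimes_i\tau,y')\in q\}$ is a simple orbit over $D'$.
The vectors $\ell'\in\F[\Omega']$ with $(y-y')\otimes_i\ell'\in W$ form a $G_{D'}$-submodule.
It is nonzero, because $q$ is good and $W$ is $G_D$-invariant.
By induction it contains $K(\Omega')$.
\end{proof}

\begin{claim}\label{cl:uniform}
For each $i$ there is a good $i$-twin type $q_i$ with the following property.
For every finite set $Y$ of simple elements and every $y\in Y$, there are simple $y',y''\notin Y$ such that
\[
(a,y')\in q_i\quad\text{and}\quad(a[y''],y)\in q_i
\]
for all $a\in\Omega\cap Y^k$ with $a_i=y$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:uniform}]
We first find $y'$, with the extra property that it is conjugate to $y$ over $D\cup(Y\setminus\{y\})$.
A type that works for $Y$ works for its subsets, and there are finitely many types.
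So it suffices to find a good type for one given $Y$, and we may assume $\Omega\cap Y^k\ne\emptyset$.

Take $Y^*$ from Lemma \ref{lem:ramsey}, with $r$ at least the number of $i$-twin types.
For each $a\in\Omega\cap(Y^*)^k$, choose $v_a\in W$ with coefficient $1$ at $a$.
Let $B^+$ consist of $D$, $Y^*$ and all entries of the supports of the $v_a$.
For each $y\in Y^*$, choose $h_y\in G$ that fixes $B^+\setminus\{y\}$ and sends $y$ outside $B^+$.
Color $a$ by the twin type of $(a,h_{a_i}a_i)$.

Every color that occurs is good.
Indeed, extend $h_{a_i}$ to a twinning of $a$ over $B^+$ in which $a_i$ comes first.
No other tuple of $\Omega$ contains all entries of $a$, so Lemma \ref{lem:twin}(1) gives $\Delta a=\Delta v_a\in W$.
The later automorphisms of the twinning fix $D$, $a_i$ and $h_{a_i}a_i$.
So $\Delta a$ is a nonzero vector whose type is the color of $a$.

Let $g\in G_D$ be such that $\Omega\cap(gY)^k$ is monochromatic.
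Its color works for $Y$, with $y'=g^{-1}h_{gy}gy$.

Finally, choose $f\in G$ that fixes $D\cup(Y\setminus\{y\})$ and sends $y'$ to $y$.
Then $y''=fy$ is as required.
\end{proof}

Fix $0\ne z\in K(\Omega)$.
Let $Y$ be the set of entries of its support, and put $B=D\cup Y$.
Take $\Gamma$, $\varphi$ and $\zeta$ from Lemma \ref{lem:subdiv}.

\smallskip\noindent\emph{Levels.}
For $u\in U_i$ and $t\in\omega$, introduce a symbol $u^t$ of \emph{part} $i$, \emph{level} $t$ and \emph{time} $kt+i$.
Its \emph{predecessor} is $u^{t-1}$.
Two symbols $u^t,w^s$ are \emph{adjacent} if one is the predecessor of the other, or if $uw$ is an edge of $\Gamma$ and their times differ by less than $k$.

Given a $k$-clique $F$ of $\Gamma$ and $k+1$ consecutive times, the symbols $u^t$ with $u\in F$ that have these times form a \emph{cell}.
Cells are cliques, and by Lemma \ref{lem:subdiv}(1) every clique of symbols lies in a cell.
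A cell has two symbols in some part $i$ and one in each other part.
We list it as $(a,y')$, where $y'$ is the symbol of part $i$ on an odd level.

There is a map $\alpha$ from symbols to simple elements that agrees with $\varphi$ on level $0$ and sends each cell to a member of the corresponding $q_i$.
To define it, go through the symbols of positive level in order of time.
For $u\in U_i$, apply Claim \ref{cl:uniform} to $y=\alpha(u^{t-1})$ and the set of all values chosen so far.
Put $\alpha(u^t)=y'$ if $t$ is odd, and $\alpha(u^t)=y''$ if $t$ is even.
At every stage, the latest values of the vertices of each $k$-clique form a tuple of $\Omega$.
Hence every new cell has the required type.

The same construction, applied to a single $k$-clique, gives a second map $\beta$ that sends each cell into the corresponding $q_i$, and whose value on a symbol depends only on its time.

\smallskip\noindent\emph{The structure $P_T$.}
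Let $T\ge3$, and start from the graph of symbols of level at most $T$.
Identify level $0$ with $Y$ by means of $\varphi$.
On level $T$, identify all symbols in the same part.
Add the vertices of $D$, join them to all other vertices, and make $B$ a clique.
Edges outside $D$ join equal or consecutive levels.

Extend $\alpha$ and $\beta$ by the identity on $D$.
Then $\alpha$ is well defined and injective away from level $T$.
The map $\beta$ is well defined away from level $0$, and it maps each clique there injectively into the union of $D$ and the image of a cell.
Every clique lies in the domain of one of these two maps.
A clique that lies in both domains is contained in the union of $D$ and a cell, so its two images have the same type over $D$.

We can therefore define a structure $P_T$ as follows.
On a tuple whose entries form a clique, pull back relations and function values along $\alpha$ or $\beta$.
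On all other tuples, no relation holds and functions have empty value.
The function values on a tuple lie in $D$ or among its entries, so every superset of $D$ is closed.

Suppose a substructure $Z$ contains nonadjacent vertices $x$ and $y$.
Then $Z$ is the free amalgam of $Z\setminus\{x\}$ and $Z\setminus\{y\}$.
So irreducible substructures of $P_T$ are cliques.

\begin{claim}\label{cl:complete}
If $T$ is large enough, there is a homomorphism-embedding $P_T\to M$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:complete}]
We check the conditions of Lemma \ref{lem:LFS}.
The sizes of cliques are bounded independently of $T$.
By (A2) and joint embedding, one member $B'$ of $\mc K$ therefore embeds all irreducible substructures of all the $P_T$.

Next, observe the following.
\begin{equation}\tag{$*$}
\parbox{0.85\textwidth}{A substructure that misses some level $t$ with $0<t<T$ has a homomorphism-embedding to $M$.}
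\end{equation}
Indeed, use $\alpha$ below level $t$ and $\beta$ above it.

It remains to find a completion $C_0\in\mc R$ that does not depend on $T$.
Consider a directed $<$-path outside $B$.
Its steps between different parts increase the part.
Its steps inside part $i$ either all go from even to odd levels or all go from odd to even levels, as dictated by $q_i$.
So it has at most $2k$ vertices.
Hence every directed path or cycle in $P_T$ has at most $m=(|B|+1)(2k+1)$ vertices.
Assume from now on that $T>m+1$.
Then $(*)$ excludes directed cycles.
Define the \emph{height} of a vertex as the length of a longest directed path ending there.

Label each vertex of $D$ or of level at most $1$ by itself.
Label every other vertex by its part and the parity of its level.
Labels are distinct within a clique.

Suppose two cliques containing $D$, in $P_T$ and $P_{T'}$, have the same labels.
We claim that matching the labels is an isomorphism.
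If they have no vertex of level at least $2$, they coincide.
Otherwise both avoid level $0$.
Their types over $D$ are then restrictions of $\Omega$ or of some $q_i$, and are determined by the parts and parities.

Let $C_0$ be the set of all pairs (height, label), ordered linearly with the height as first criterion.
Give it the images of all other relations and function values of all the $P_T$.
By the previous paragraph, the natural map $P_T\to C_0$ is a homomorphism-embedding.

Let $n$ be given by Lemma \ref{lem:LFS} for $B'$ and $C_0$, and take $T>n+1$.
A substructure generated by $n$ vertices has at most $n$ vertices outside $D$, so $(*)$ applies to it.
Hence $P_T$ has a completion in $\mc K$.
\end{proof}

Let $h\colon P_T\to M$ be a homomorphism-embedding.
It embeds $B$, so after composing with an automorphism we may assume that $h|_B=\id$.
Then $h$ sends every cell to a member of the corresponding $q_i$.

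For $1\le t\le T$ and $0\le i\le k$, let $z_{t,i}$ be the image of $\zeta$ under the map that sends $u$ to $h(u^t)$ in parts $1,\dots,i$ and to $h(u^{t-1})$ in the other parts.
Then $z_{1,0}=z$ and $z_{t,k}=z_{t+1,0}$.
Also $z_{T,k}=0$, since level $T$ is a single tuple and the coefficients of $\zeta$ sum to zero.

For $i\ge1$, write $\zeta=\sum_{u\in U_i}u\otimes_i\ell_u$.
Each $\ell_u$ is a cycle, and so is its image $\ell_u'$ under the above map.
We have
\[
z_{t,i-1}-z_{t,i}=\sum_{u\in U_i}\bigl(h(u^{t-1})-h(u^t)\bigr)\otimes_i\ell_u'.
\]
Up to sign, each summand is of type $q_i$, so it lies in $W$ by Claim \ref{cl:move}.
Summing over $t$ and $i$ gives $z\in W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro1}]
Let $K_A\subseteq V_A$ be the common kernel of the restriction maps to the proper substructures of $A$.
Let $x_1,\dots,x_k$ be the elements of $A$ that lie in the hull of no other element of $A$.
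Let $D=A\setminus\bar x$.
By (A3), $D$ is closed, the $x_j$ are simple over $D$, and every proper substructure of $A$ misses some $x_j$.
So $K_A$ is the direct sum of the $G$-translates of $K(\Omega)$, where $\Omega$ is the $G_D$-orbit of $\bar x$.

Let $W\subseteq V_A$ be a nonzero submodule, and take $v\in W$ with coefficient $1$ at $\id_A$.
Twin $\bar x$ over a closed set containing the images of all embeddings in the support of $v$.
Only $\id_A$ has all of $\bar x$ in its image.
So Lemma \ref{lem:twin} shows that $\Delta v=\Delta\bar x$ is a nonzero element of $W\cap K(\Omega)$.
By Theorem \ref{thm:main}, $K(\Omega)\subseteq W$, and hence $K_A\subseteq W$.
Thus $K_A$ is a simple module.

Let $F_j\subseteq V_A$ be the common kernel of the restrictions to substructures of size less than $j$.
Then $F_0=V_A$ and $F_{|A|+1}=0$, and restriction embeds $F_j/F_{j+1}$ into $\bigoplus_{|A'|=j}K_{A'}$.

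This embedding is onto.
Given $A'$ of size $j$, twin over $A$ the elements of $A'$ that lie in the hull of no other element of $A'$.
By Lemma \ref{lem:twin}, $\Delta\id_A$ has a nonzero restriction to $A'$, and restricts to zero on every substructure not containing $A'$.
Since $K_{A'}$ is simple, it lies in the image.
So $V_A$ has one composition factor for each substructure of $A$.

Finally, by (A2), $\F[M^d]$ is a finite direct sum of modules $V_A$.
\end{proof}

\begin{corollary}\label{cor:examples}
The following classes are admissible.
\begin{enumerate}
\item All linear orderings of the members of a free amalgamation class that satisfies \textup{(A2)} and \textup{(A3)}.
\item Finite partial orders with linear extensions.
\item Finite linearly ordered metric spaces with distances in $\{1,\dots,\delta\}$.
\end{enumerate}
Consequently, Theorem \ref{thm:intro2}\textup{(1)--(3)} holds.
\end{corollary}

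\begin{proof}
Conditions (A1)--(A3) are standard.
So is (A4), see \cite{HN19}, but we recall the argument.
Let $P$ be as in Definition \ref{def:LFS}.
The map to $C_0$ shows that $<$ is acyclic on $P$, so we may extend it to a linear order.
It suffices to complete the remaining relations while keeping each copy of $B$ embedded.

In case (1), the unordered reduct of $P$ already belongs to the class, because all its irreducible substructures do.

In case (2), take $n=|C_0|$ and pass to the transitive closure of the partial order relation.
A new comparability inside a copy of $B$ would be witnessed by a chain with at most $n$ vertices.
That chain would have no completion.

In case (3), take $n=\delta$ and use shortest path distances, truncated at $\delta$.
A path that shortens a given distance has at most $\delta$ vertices, and it would have no completion.

The last assertion follows from Theorem \ref{thm:intro1} and Lemma \ref{lem:transfer}.
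\end{proof}

Case (1) allows level predicates and a predecessor function on forests of bounded height.
It therefore also covers, for example, the generic tetrahedron-free hypergraph equipped with finitely many generic nested equivalence relations.

\section{Finite length for trees and $C$-relations}\label{sec:trees}

Trees of unbounded height are not locally finite \cite[Remark 7.1]{Lee26}, so Theorem \ref{thm:intro1} does not apply to them directly.
We build a tree with levels in $\Q$ and a group that moves the levels.

Let $M$ be the limit of an admissible relational class such that $\aut(M)$ is transitive.
The main example is $(\Q,<)$.
Fix distinct elements $0,1\in M$.
Let $X$ be the set of functions $\Q\to M$ that are $0$ at all but finitely many places, ordered lexicographically.
For $x\ne y$, let $\delta(x,y)$ be the first place where they differ.

A \emph{node} of level $t\in\Q\cup\{\infty\}$ is the set of all points that agree with a given $x$ below $t$.
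A \emph{direction} of level $t\in\Q$ is the set of all points that agree with $x$ up to and including $t$, and its \emph{digit} is $x(t)$.
Nodes and directions are called \emph{balls}.
Two balls are nested or disjoint.
Disjoint balls $b,b'$ \emph{split} at the level $\delta(b,b')$, computed from any representatives.

Let $H$ be the permutation group of $X$ generated by
\begin{enumerate}
\item[(H1)] the maps $x\mapsto x\circ\sigma^{-1}$, for $\sigma\in\aut(\Q,<)$;
\item[(H2)] for each node $b$ of level $t\in\Q$ and each $g\in\aut(M)$, the map that applies $g$ to coordinate $t$ of the points of $b$ and changes nothing else.
\end{enumerate}
The group $H$ acts on levels and on balls, and preserves the orders on $\Q$ and on $X$.

\begin{definition}
A \emph{configuration} is a pair $(S,Y)$, where $S\subseteq\Q$ is finite and $Y$ is a finite set of balls with levels in $S\cup\{\infty\}$, such that
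\begin{enumerate}
\item every ball with level in $S$ that contains a member of $Y$ belongs to $Y$;
\item any two disjoint members of $Y$ split at a level in $S$.
\end{enumerate}
Its \emph{leaves} are the minimal members of $Y$.
A level $s\in S$ is \emph{idle} if no leaf has level $s$ and no two members of $Y$ split at $s$.

An \emph{isomorphism} of configurations preserves the order of $S$, inclusion, levels, the two kinds of balls, and, at each node, the substructure of $M$ formed by the digits of its directions in $Y$.
\end{definition}

Condition (1) is closure under predecessors, as in \cite{Lee26}.
Because of the orders, an element of $H$ that preserves a configuration fixes all its levels and balls.

\begin{lemma}\label{lem:homog}
An isomorphism of configurations that is the identity on $S$ is induced by a product of maps \textup{(H2)}.
Hence every isomorphism of configurations is induced by an element of $H$.
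\end{lemma}

\begin{proof}
Choose a point in each leaf of the two configurations.
Let $R$ consist of $S$ and the places where these points are nonzero.
Go through the levels $t\in R$ in increasing order, and use maps (H2) of level $t$ to make corresponding balls agree in coordinate $t$.
For $t\in S$ this is possible by the homogeneity of $M$.
For $t\notin S$, all members of $Y$ inside a given node of level $t$ lie in one direction, so transitivity suffices.
For the second assertion, first apply a map (H1).
\end{proof}

Deleting a leaf from a configuration gives a smaller configuration.
So does deleting an idle level together with the balls of that level.
For an $H$-orbit $\Omega$ of configurations, these deletions induce equivariant linear maps on $\F[\Omega]$.
Let $K_\Omega$ be their common kernel.

\begin{proposition}\label{prop:tree}
Every nonzero $H$-submodule $W$ of $\F[\Omega]$ contains $K_\Omega$.
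\end{proposition}

\begin{proof}
The \emph{core} of a configuration consists of its non-idle levels and of those balls on these levels that are not leaves.
All deletions retain the core, so $K_\Omega$ is a direct sum over the cores.
Fix a core $c_0$, with level set $S_0$.
By Lemma \ref{lem:homog}, a member of $\Omega$ with core $c_0$ is given by the following independent choices.
\begin{itemize}
\item The tuple $\bar s$ of idle levels. It ranges over an orbit $\Sigma$ of $(\Q,<)$ over $S_0$.
\item For each node $b$ of the core, the tuple of digits of its directions that are leaves. It ranges over an orbit $E_b$ of $M$ over the digits of the directions of $b$ in the core.
\item The leaves $y_1,\dots,y_p$ that are nodes. Let $t_i$ be the level of $y_i$, and let $u_i$ be the direction containing $y_i$ at the last level of $S_0$ below $t_i$, or $X$ if there is no such level. Then $u_i$ contains no other leaf, and $y_i$ ranges over all nodes of level $t_i$ inside $u_i$.
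\end{itemize}
Deleting an idle level or a leaf direction deletes one coordinate of $\Sigma$ or of some $E_b$.
Deleting $y_i$ replaces it by the direction containing it at level $\lambda_i(\bar s)$.
Here $\lambda_i(\bar s)$ is the last level of $S_0\cup\bar s$ below $t_i$; if there is none, we put $\lambda_i(\bar s)=-\infty$ and use $X$.

Consider a tensor $\beta=\bigotimes_i(y_i-y_i')$, where $y_i\ne y_i'$ are nodes of level $t_i$ inside $u_i$.
Put $\delta_i=\delta(y_i,y_i')$, and
\[
\Sigma_\beta=\{\bar s\in\Sigma:\lambda_i(\bar s)<\delta_i\text{ for all }i\},\qquad
K_\beta=K(\Sigma_\beta)\otimes\bigotimes_bK(E_b)\otimes\beta.
\]
The set $\Sigma_\beta$ is a single orbit of $(\Q,<)$ over $S_0\cup\{\delta_1,\dots,\delta_p\}$.
Call $\beta$ \emph{normal} if the $\delta_i$ are distinct and each pair of digits $(y_i(\delta_i),y_i'(\delta_i))$ has the type of $(0,1)$ in $M$.

\begin{claim}\label{cl:span}
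Every $z\in K_\Omega$ with core $c_0$ lies in the sum of the spaces $K_\beta$ with $\beta$ normal.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:span}]
Fix $i$, and list the nodes that occur as $y_i$ in $z$ as $y^0,y^1,\dots$.
For $j\ge1$, choose $j'<j$ maximizing $\delta(y^j,y^{j'})$.
Then $y^0$ and the differences $y^j-y^{j'}$ form a basis of the span of these nodes.

For any $\lambda<t_i$, we have $\delta(y^j,y^{j'})>\lambda$ exactly when $y^j$ is not the first listed node in its direction of level $\lambda$.
Counting dimensions, these differences span the kernel of the passage to directions of level $\lambda$.

Expand $z=\sum_\beta z_\beta\otimes\beta$ in the tensor product of these bases.
Deleting $y_1,\dots,y_p$ shows that only products of differences occur, and that $z_\beta$ involves only tuples $\bar s\in\Sigma_\beta$.
The other deletions kill each $z_\beta$.
Hence $z_\beta\otimes\beta\in K_\beta$.

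To make $\beta$ normal, write $y_i-y_i'=(y_i-y_i'')-(y_i'-y_i'')$.
Here $y_i''$ splits from both nodes at a level slightly below $\delta_i$, with a digit chosen to give the type of $(0,1)$.
We may choose these levels distinct, and larger than $\lambda_i(\bar s)$ for all $\bar s$ occurring in $z_\beta$.
\end{proof}

By Lemma \ref{lem:homog}, two normal tensors whose levels $\delta_i$ are ordered in the same way are conjugate under the stabilizer of $c_0$.
So are their spaces $K_\beta$.
It remains to find, for each possible ordering, one normal $\beta$ with $K_\beta\subseteq W$.

Take $0\ne v\in W$.
For configurations in its support, write $c'\le c$ if every leaf of $c$ contains a leaf of $c'$.
Choose $c$ minimal in this preorder.
Then $c'\le c$ implies that $c'$ has the same leaves as $c$, and hence the same core.
After translating $v$, this core is $c_0$.

For each leaf $e$ of $c$ in turn, we choose a map $h_e$ of kind (H2).
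It moves $e$ to a new ball disjoint from all leaves of $c$, and fixes every ball seen so far that is not contained in $e$.
If $e$ is a direction, we send its digit to a new one and fix the other digits seen at its node.
This is possible by strong amalgamation.
If $e=y_i$, we change the digit $0$ to $1$ at a level $\delta_i$ sufficiently close to $t_i$.
We may choose the $\delta_i$ distinct and in the desired order, and larger than all levels below $t_i$ that occur in $v$.

As in Lemma \ref{lem:twin}, the product of the operators $1-h_e$ kills every configuration $c'\not\le c$.
So $W$ contains a vector
\[
w\otimes\bigotimes_bw_b\otimes\beta,
\]
where $\beta$ is normal, $0\ne w\in\F[\Sigma_\beta]$ and $0\ne w_b\in\F[E_b]$.

By Lemma \ref{lem:homog}, every automorphism of $(\Q,<)$ that fixes $S_0$ and the $\delta_i$ is induced by an element of $H$ that fixes the core and all balls occurring in $\beta$ and in the $w_b$.
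By Theorem \ref{thm:main} for $(\Q,<)$, we may thus replace $w$ by any element of $K(\Sigma_\beta)$.
Next, the maps (H2) at $b$ that fix the core act on the factor $\F[E_b]$ alone.
By Theorem \ref{thm:main} for $M$, we may replace each $w_b$ in turn by any element of $K(E_b)$.
Hence $K_\beta\subseteq W$.
\end{proof}

\begin{theorem}\label{thm:tree}
Let $\mc N$ be the set of all nodes.
For every $d$, the $H$-module $\F[\mc N^d]$ has finite length.
\end{theorem}

\begin{proof}
Let $\Omega$ be an orbit of configurations.
By Proposition \ref{prop:tree}, $K_\Omega$ is simple or zero.
The quotient $\F[\Omega]/K_\Omega$ embeds into a finite direct sum of modules of smaller configurations.
So $\F[\Omega]$ has finite length, by induction on $|S|+|Y|$.

A $d$-tuple of nodes generates a configuration of bounded size, which has the same stabilizer as the tuple.
By Lemma \ref{lem:homog} and (A2), there are finitely many orbits of such tuples.
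\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro2}\textup{(4)}]
Take $M=(\Q,<)$.
The nodes of finite level form a meet-tree under reverse inclusion.
It is convexly ordered by putting larger nodes first and comparing disjoint nodes lexicographically.
Every finite convexly ordered meet-tree embeds into it: choose levels increasing along the tree order, and give the successors of each vertex increasing digits.

Identify $X$ with the set of nodes of level $\infty$, and put $\delta(y,y)=\infty$.
Define $C(x,y,z)$ by $\delta(x,y)=\delta(x,z)<\delta(y,z)$.
Then the age of $(X,C,<)$ is the class of finite convexly ordered $C$-relations.

For binary branching, add to $C$ the triples of distinct points that pairwise split at the same level and satisfy $x>y$ and $x>z$.
This is the binary refinement of \cite[Section 6]{Lee26}.
It is a convexly ordered binary branching $C$-relation, and it agrees with $C$ on the leaves of binary subtrees.
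So its age consists of all finite structures of this kind.

The group $H$ preserves these three structures and their unordered reducts.
Now apply Theorem \ref{thm:tree} and Lemma \ref{lem:transfer}.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{The role of the hypotheses}

The Ramsey property enters the proof of Theorem \ref{thm:main} only through Claim \ref{cl:uniform}.
Local finiteness is used a second time, in Claim \ref{cl:complete}, and there it cannot simply be replaced by the Ramsey property.
Indeed, the countable vector space over the two-element field has an $\omega$-categorical Ramsey expansion, but fails the finite length property over that field \cite{BKM21}.
By Lemma \ref{lem:transfer}, the expansion fails it too.

\subsection{Further questions}

We have not decided whether every homogeneous structure in a finite relational language has the finite length property.
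Our results suggest two intermediate questions.

\begin{question}
Does the finite length property hold for every Ramsey structure that is homogeneous in a finite relational language?
\end{question}

\begin{question}
Can condition \textup{(A3)} be omitted from Theorem \ref{thm:intro1} if one asks only for finite length?
\end{question}

\end{document}
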